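# Fredholm determinants for the general $q$-Painlevé III$_3$ and $q$-Toda tau functions at arbitrary $q$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct tau functions of the $SU(N)$ $q$-Toda equations with Chern–Simons level $|k|<N$ as Fredholm determinants and minors of an explicit kernel built from quantum dilogarithms. The construction works for every $q\ne0$, including $|q|=1$ and roots of unity. The tau functions are entire in $\log t$, and their minor expansions are factorized and converge for all $t$. We then prove that every solution without zeros is obtained in this way. For $N=2$ this covers the $q$-Painlevé equations of types $A_7^{(1)'}$ and $A_7^{(1)}$.

## 1. Introduction

Discrete Painlevé equations are non-autonomous birational recursions, classified by Sakai through their spaces of initial conditions [Sak01]. One of the simplest is $q$-Painlevé III$_3$, of type $A_7^{(1)'}$:
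$$\mathsf g(qt)\,\mathsf g(t/q)=\frac{\mathsf g(t)^2+t}{\mathsf g(t)^2+1}.\tag{1.1}$$
The substitution $\mathsf g=t^{1/4}\tau_0/\tau_1$ reduces it to the case $N=2$, $k=0$ of the $q$-Toda equations of Bershtein, Gavrylenko and Marshakov [BGM18]:
$$\tau_j(qt)\tau_j(t/q)=\tau_j(t)^2+t^{1/N}\tau_{j+1}(q^{k/N}t)\,\tau_{j-1}(q^{-k/N}t),\qquad j\in\mathbb Z/N.\tag{1.2}$$
The case $N=2$, $k=\pm1$ is the equation of type $A_7^{(1)}$.

In the differential setting, general tau functions are given by Fourier series of conformal blocks [GIL12] and by Fredholm determinants [GL18, CGL19]. The corresponding series of $5d$ Nekrasov functions was proposed for (1.1) in [BS17] and for (1.2) in [BGM18]. Proofs for $N=2$ appear in [MN19, Shc20].

Our starting point is the work of Gavrylenko [Gav25]. It represents the tau function of (1.1) as the Widom determinant of a Riemann–Hilbert problem on a circle, and recovers the Nekrasov series as its minor expansion. That construction needs $|q|\ne1$ and generic monodromy data, and it describes small and large $t$ by different determinants. For $A_7^{(1)}$ it gives a determinant but does not analyse the Riemann–Hilbert problem. Desiraju and Roffelsen [DR26] treat $q$-Painlevé VI by a similar method for $0<q<1$.

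On the unit circle the $q$-Pochhammer symbols in these constructions lose their meaning, and Nekrasov functions have poles at roots of unity. For $|q|=1$, Bonelli, Grassi and Tanzini [BGT17] conjectured a determinant formula for a one-parameter family of solutions of (1.1). A related conjecture for special solutions in higher rank is in [Nos20].

Here we prove a determinant formula for the general solution that holds for **all $N\ge2$, all $|k|<N$, and all $q,t\in\mathbb C^*$**. Theorem 3.3 states that the explicit series (3.1) solves (1.2). Theorem 5.1 states that, up to elementary symmetries, it gives **every** solution without zeros. Neither theorem has a genericity or Diophantine hypothesis.

Several ideas are borrowed. Posing the Riemann–Hilbert problem on a strip and reading the monodromy from a second shift is due to Krichever [Kri04]. The use of two dual shifts goes back to Faddeev [Fad95], and was applied to the quantum $q$-Toda chain in [KLS02]. Kontsevich and Soibelman have advocated the view that for $|q|=1$ monodromy is a difference system with the dual parameter. Our Lax pair consists of the Frobenius identities of the Padé table [Gra72], and the rank-one variations of the determinant are in the spirit of [Gav25].

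#### Structure of the paper

Section 2 introduces the monodromy data and the kernel. Section 3 defines the determinants and proves the bilinear equations. Section 4 attaches a linear system to an arbitrary solution and constructs its parametrices. Section 5 computes the monodromy of this system and identifies the solution with a determinant. Section 6 lists what remains open.

## 2. Bilinear equations and monodromy data

This section puts (1.2) in the lattice form (2.2), (2.3), and defines the weights (2.8) and the contours on which they are integrated. Throughout, $m=N-k$, so that $0<m<2N$.

### 2.1. Lattice form

Write
$$q=e^{2\pi ib^2},\qquad \operatorname{Re}b>0,\qquad t=e^{2\pi ib\theta}.$$
This is possible for all $q,t\ne0$. Powers of $q$ and $t$ are defined by these exponents, and $t\mapsto qt$ means $\theta\mapsto\theta+b$. For $Q,n\in\mathbb Z$ put
$$T_{Q,n}=(-1)^{Q(Q-1)/2}\,(q^nt)^{Q^2/2N}\,q^{-kQ^3/6N^2}\;\tau_{-Q}(q^{n-kQ/N}t).\tag{2.1}$$
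Then (1.2) and the periodicity $\tau_{j+N}=\tau_j$ become
$$T_{Q,n}^2=T_{Q,n+1}T_{Q,n-1}+T_{Q+1,n}T_{Q-1,n},\tag{2.2}$$
$$T_{Q+N,n+k}=C\lambda^n\mu^Qq^{Qn}\,T_{Q,n},\tag{2.3}$$
where
$$\lambda=q^{N/2},\qquad\mu=(-1)^Nq^{k/2}t,\qquad C=(-1)^{N(N-1)/2}q^{kN/3}t^{N/2}.\tag{2.4}$$
A *gauge transformation* multiplies $T_{Q,n}$ by $c_0c_1^Qc_2^nc_3^{Qn}$ with $c_i\in\mathbb C^*$. It preserves (2.2), and in (2.3) it changes only $C,\lambda,\mu$.

### 2.2. Special functions

Let $c_b=i(b+b^{-1})/2$ and $\Lambda=ib\,\mathbb Z_{\ge0}+ib^{-1}\mathbb Z_{\ge0}$. We use the following properties of Faddeev's quantum dilogarithm $\Phi_b$ [FKV01, Appendix]. It is meromorphic, with poles in $c_b+\Lambda$ and zeros in $-c_b-\Lambda$, and those at $\pm c_b$ are simple. It satisfies
$$\Phi_b(x-ib^{\pm1}/2)=(1+e^{2\pi b^{\pm1}x})\,\Phi_b(x+ib^{\pm1}/2),\qquad \Phi_b(x)\Phi_b(-x)=\Phi_b(0)^2e^{i\pi x^2},\tag{2.5}$$
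and $\Phi_b(x)\to1$ as $\operatorname{Re}x\to-\infty$, uniformly in horizontal strips.

We use the notation
$$z=e^{2\pi bx},\qquad Z=e^{2\pi x/b},\qquad(\sigma f)(x)=f(x+i/b),\qquad\varepsilon=e^{-2\pi\operatorname{Re}(b^{-1})|\operatorname{Re}x|}.$$
The shift $\sigma$ fixes $z$. The shift $x\mapsto x+ib$ fixes $Z$ and multiplies $z$ by $q$. All growth estimates refer to the two *ends* $\operatorname{Re}x\to\pm\infty$ of horizontal strips.

A *Gaussian of index $s$* is a function $\exp(-i\pi sx^2+cx+c')$. The two shifts multiply it by constant multiples of $z^s$ and $Z^s$. On the line $\operatorname{Im}x=h$ its modulus is proportional to $\exp((2\pi sh+\operatorname{Re}c)\operatorname{Re}x)$.

### 2.3. Monodromy data and contours

**Definition 2.1.** *Monodromy data* consist of numbers $\gamma_1,\dots,\gamma_N$ with $\sum\gamma_j=0$ and $|\operatorname{Im}(\gamma_i-\gamma_j)|<\operatorname{Re}b$, and of polynomials $\mathcal A,\mathcal B,\mathcal C,\mathcal D$ in $Z$ such that
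$$\mathcal A=\prod_{j=1}^N(1+e^{-2\pi\gamma_j/b}Z),\quad\mathcal A\mathcal D-\mathcal B\mathcal C=Z^m,\quad\deg\mathcal B,\deg\mathcal D<N,\quad\mathcal B(0)\ne0,\quad\mathcal D(0)=0.\tag{2.6}$$

Any $\mathcal B$ of degree $g<N$ that is coprime to $Z\mathcal A$ is allowed. The congruence $\mathcal A\mathcal D\equiv Z^m \pmod{\mathcal B}$ then defines an affine space of $\mathcal D$'s of dimension $N-1-g$, and $\mathcal C$ is determined. Hence the data with fixed $\deg\mathcal B$ form a connected complex manifold. For $g=N-1$ there are $2N-2$ parameters, apart from the scale of $\mathcal B$.

Put
$$E(x)=\prod_j\Phi_b\Big(x-\gamma_j-\frac i{2b}\Big)^{-1},\qquad G(x)=e^{-i\pi mx^2+2\pi\theta x},\tag{2.7}$$
so that $\sigma E=\mathcal AE$. Define the weights
$$V_+=\frac{\mathcal B\,G}{E\,\sigma E},\qquad V_-=\frac{\mathcal C\,E\,\sigma E}{Z^m\,G}.\tag{2.8}$$
The poles of $V_\pm$ lie in $\Sigma_\pm=\bigcup_j\big(\gamma_j\pm(ib/2+\Lambda)\big)$, and some horizontal line separates $\Sigma_+$ from $\Sigma_-$. Both weights are asymptotic to Gaussians at each end. For $V_+$ the index is $-(N+k)$ at $+\infty$ and $N-k$ at $-\infty$, and both are nonzero. Since $\mathcal B\mathcal C$ vanishes at $0$ and has degree less than $2N$,
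$$V_+\cdot\sigma^{-1}V_-=\mathrm{const}\cdot\frac{\mathcal B\,\sigma^{-1}\mathcal C}{\mathcal A\,\sigma^{-1}\mathcal A}=O(\varepsilon).\tag{2.9}$$

By a *contour* we mean the graph over the real axis of a continuous piecewise linear function that is constant near each end, oriented from left to right. We write $\Gamma<\Gamma'$ if $\Gamma$ lies strictly below $\Gamma'$.

**Definition 2.2.** Let $\nu_+,\nu_-\in\mathbb R$. A pair of contours $\Gamma_\pm$ is *$(\nu_+,\nu_-)$-admissible* if

1. $\Gamma_-<\Gamma_+<\Gamma_-+i/b$;
2. $\Sigma_+$ lies above $\Gamma_+$, and $\Sigma_-$ lies below $\Gamma_-$;
3. at the end $\pm\infty$, the function $z^{\nu_\pm}V_+$ decays exponentially along $\Gamma_+$, and $z^{-\nu_\pm}V_-$ decays exponentially along $\Gamma_-$.

Such pairs always exist. Because the indices of $V_+$ are nonzero, at each end there is an open band of heights in which
$$z^{\nu_\pm}V_+\quad\text{and}\quad\varepsilon/(z^{\nu_\pm}V_+)\quad\text{both decay exponentially.}\tag{2.10}$$
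Start with two close horizontal lines separating $\Sigma_\pm$. Far from the origin, bend them slowly until $\Gamma_+$ and $\Gamma_-+i/b$ both lie in this band. No pole is met, since a horizontal strip contains only finitely many poles. Condition 3 follows from (2.9).

Conditions 1–3 are linear inequalities on the two graphs and on $\nu_\pm$, so they define a convex set.

## 3. Determinants and their transformations

We now define the series $D_{Q,n}$ and show that $D_{0,n}$ is a Fredholm determinant. Equation (2.2) will follow from an algebraic identity, and (2.3) from a shift of the contours.

### 3.1. Minor expansion

Let $u(z,w)=(1-z/w)(1-w/z)$. For measures $\alpha,\beta$ in the $x$-plane, put
$$\mathcal G_{Q,n}[\alpha,\beta]=\sum_{\substack{r,s\ge0\\r-s=Q}}\frac1{r!\,s!}\int\frac{\prod_{i<j}u(z_i,z_j)\prod_{i<j}u(w_i,w_j)}{\prod_{i,j}u(z_i,w_j)}\prod_{i=1}^rz_i^n\,d\alpha(x_i)\prod_{j=1}^sw_j^{-n}\,d\beta(y_j),\tag{3.1}$$
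where $z_i=e^{2\pi bx_i}$ and $w_j=e^{2\pi by_j}$. We call the $x_i$ positive particles and the $y_j$ negative particles. Define
$$D_{Q,n}=\mathcal G_{Q,n}[\alpha,\beta],\qquad d\alpha=bV_+\,dx\ \text{ on }\Gamma_+,\qquad d\beta=bV_-\,dx\ \text{ on }\Gamma_-.$$

**Lemma 3.1.** *The series $D_{Q,n}$ converges absolutely on every $(\nu_+,\nu_-)$-admissible pair with $|n\pm Q-\nu_\pm|\le1$, and does not depend on the pair. It is holomorphic in $\theta\in\mathbb C$ and in the monodromy data with fixed $\deg\mathcal B$.*

*Proof.* Let $\chi=\exp(2\pi\nu_\pm\operatorname{Re}b\operatorname{Re}x)$ for $\pm\operatorname{Re}x\ge0$. The measures $\chi\alpha$ and $\chi^{-1}\beta$ are finite.

Make the configuration neutral by adding $|Q|$ fixed particles strictly between $\Gamma_-$ and $\Gamma_+$, at distinct points $z_l^0$. By Cauchy's formula, the interaction of the neutral configuration is
$$\pm\det\big(1/(2\sinh\pi b(x_i-y_j))\big)^2,$$
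where the determinant has size $R=\max(r,s)$. Up to a constant, the interaction in (3.1) is this one multiplied by $\prod v(z_i)/\prod v(w_j)$, where $v=\prod_lu(\cdot,z_l^0)^{\operatorname{sgn}Q}$.

Put $\varrho=|z^nv|/\chi$. The assumption on $\nu_\pm$ gives
$$\varrho(x)/\varrho(y)\le c\,e^{2\pi\operatorname{Re}b\,|\operatorname{Re}(x-y)|}.$$
Condition 1 gives $|\sinh\pi b(x_i-y_j)|\ge c'e^{\pi\operatorname{Re}b\,|\operatorname{Re}(x_i-y_j)|}$. So the entries of the determinant stay bounded after multiplication by $\sqrt{\varrho(x_i)/\varrho(y_j)}$. By Hadamard's inequality, the $(r,s)$ term is $O(c^RR^R/(r!\,s!))$, which is summable.

For the contours built from (2.10), this bound is locally uniform in the parameters, which gives holomorphy. The bound also holds in thin neighbourhoods of any admissible pair. By Cauchy's theorem each term is therefore unchanged under small deformations of the contours. Convexity then gives independence of the pair. ∎

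Note that $D_{Q,n}(\theta)=D_{Q,0}(\theta+nb)$.

### 3.2. The Fredholm determinant

Take an $(n,n)$-admissible pair. The measures $\alpha_n=z^n\alpha$ and $\beta_n=z^{-n}\beta$ are finite. The operators
$$(\mathsf af)(w)=\int_{\Gamma_+}\frac z{z-w}\,f\,d\alpha_n,\qquad(\mathsf df)(z)=\int_{\Gamma_-}\frac w{w-z}\,f\,d\beta_n\tag{3.2}$$
have bounded kernels, so they are Hilbert–Schmidt between $L^2(|\alpha_n|)$ and $L^2(|\beta_n|)$.

**Lemma 3.2.** *We have $D_{0,n}=\det(1+\mathsf{da})$. If $D_{0,n}\neq0$, then*
$$\frac{D_{0,n-1}}{D_{0,n}}=1-\int(1+\mathsf{da})^{-1}\mathsf d1\;d\alpha_n,\qquad\frac{D_{1,n}}{D_{0,n}}=\int(1+\mathsf{da})^{-1}1\;d\alpha_n.\tag{3.3}$$

*Proof.* Expand $\det(1+\mathsf{da})$ by the Cauchy–Binet formula, and apply
$$\det\frac1{1-a_ia'_j}=\frac{\prod_{i<j}(a_i-a_j)(a'_i-a'_j)}{\prod_{i,j}(1-a_ia'_j)}\tag{3.4}$$
with $(a,a')=(1/z,w)$ and with $(a,a')=(z,1/w)$. The result is (3.1) with $Q=0$.

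Subtracting $1$ from the kernel of $\mathsf a$ multiplies this kernel by $w/z$, which replaces $n$ by $n-1$. This is a rank-one perturbation, and it gives the first formula in (3.3).

For the second formula, take the coefficient of $\kappa$ in $\det(1+\mathsf{da}+\kappa\,1\otimes\alpha_n)$. In its Cauchy–Binet expansion, both minors contain a column of ones. Formula (3.4) with the last $a'_j$ equal to zero identifies this coefficient with $D_{1,n}$. ∎

### 3.3. The bilinear relation

Let $z_1,\dots,z_R$ be distinct points outside the supports of $\alpha$ and $\beta$ in the $z$-plane, and let $\beta_1,\dots,\beta_R\ne0$. Put
$$U=\prod_ju(\cdot,z_j),\qquad U_j=\prod_{i\ne j}u(z_i,z_j),\qquad K=\prod_j\beta_j\prod_{i<j}u(z_i,z_j).$$
Then
$$\mathcal G_{Q,n}\Big[\alpha,\ \beta+\sum_j\beta_j\delta_{z_j}\Big]=K\prod_jz_j^{-n}\;\mathcal G_{Q+R,n}\Big[\frac\alpha U+\sum_j\frac{\delta_{z_j}}{\beta_jU_j},\ U\beta\Big].\tag{3.5}$$
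To see this, match a configuration on the left having negative particles at the points $z_j$, $j\in S$, with the configuration on the right having positive particles at the points $z_j$, $j\notin S$. Their weights are equal.

Suppose first that both measures have finite, disjoint supports. Formula (3.5) removes $\beta$ altogether, at the cost of a gauge transformation and a shift of $Q$. By Andréief's identity, $\mathcal G_{Q,n}[\alpha,0]$ is the Toeplitz determinant $\det(\int z^{n+i-j}d\alpha)_{i,j=1}^Q$ for $Q\ge0$, and it vanishes for $Q<0$. For these determinants, (2.2) is the Desnanot–Jacobi identity.

Now take an $(n+Q,n-Q)$-admissible pair. All five series in (2.2) converge on it. Approximate $\alpha$ and $\beta$ by Riemann sums. The bound of Lemma 3.1 is uniform along the approximation, so $D_{Q,n}$ satisfies (2.2).

### 3.4. Shift of the contours

Put $x_j=\gamma_j-ib/2$ and $z_j=e^{2\pi bx_j}$ for $j=1,\dots,N$, so that $\prod z_j=q^{-N/2}$. From (2.5) we get $E(x+ib)=E(x)\prod_j(1-z/z_j)$. With $\mu$ as in (2.4), it follows that
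$$V_\pm(x+ib)=\Big(\frac{q^{-k}\mu}{z^kU(z)}\Big)^{\pm1}V_\pm(x).\tag{3.6}$$

Assume for the moment that the $\gamma_j$ are small and distinct. Choose contours whose ends are as for an $(n+Q,n-Q)$-admissible pair, but with $\Gamma_+$ passing just above the points $x_j$ and $\Gamma_-$ just below them. In this subsection $\alpha,\beta$ denote the measures $bV_\pm dx$ on these contours.

Moving $\Gamma_-$ above the $x_j$ gives an admissible pair, and crosses only the simple poles $x_j$ of $V_-$. Therefore
$$D_{Q,n}=\mathcal G_{Q,n}\Big[\alpha,\ \beta+\sum\beta_j\delta_{z_j}\Big],\qquad\beta_j=-2\pi ib\operatorname*{Res}_{x_j}V_-.$$
Moving $\Gamma_+$ below the $x_j$ instead, and then translating by $ib$, gives a pair admissible for $D_{Q+N,n+k}$. By (3.6),
$$D_{Q+N,n+k}=q^{(Q+N)n}\mu^{Q+N}\,\mathcal G_{Q+N,n}\Big[\frac\alpha U+\sum\alpha_j\delta_{z_j},\ U\beta\Big],\qquad\alpha_j=2\pi ib\operatorname*{Res}_{x_j}\frac{V_+}U.$$

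The polynomial $\mathcal A$ vanishes at $x_j$, so (2.6) gives $V_+V_-=\mathcal B\mathcal C/Z^m=-1$ there. Also $U\sim-(2\pi b)^2(x-x_j)^2U_j$ near $x_j$. These two facts give $\alpha_j\beta_jU_j=1$. Hence (3.5) applies, and
$$D_{Q+N,n+k}=\mu^NK^{-1}\;q^{Nn/2}\mu^Qq^{Qn}\,D_{Q,n}.\tag{3.7}$$

It remains to compute $K$. For $s=\gamma_j-\gamma_i$, the relations (2.5) give
$$\Phi_b(s-c_b)\,\Phi_b(-s-c_b+i/b)=(1-e^{-2\pi bs})\,\Phi_b(0)^2e^{i\pi(s-c_b)^2}.$$
The product $\beta_i\beta_j$ has this expression and its image under $s\mapsto-s$ in the denominator. Together they cancel $u(z_i,z_j)$, and we find
$$K=c(b,N)\,e^{-2\pi i\sum_{i<j}(\gamma_i-\gamma_j)^2}\prod_j(\mathcal BG)(x_j)^{-1},\qquad c(b,N)\ne0.$$
This is holomorphic and nonzero for all monodromy data, since $\mathcal B$ is coprime to $\mathcal A$. By Lemma 3.1 and connectedness, (3.7) holds for all monodromy data.

Finally, $K$ is proportional to $t^{N/2}$ as a function of $\theta$. So $\mu^N/K$ differs from the constant $C$ in (2.4) by a factor independent of $\theta$, which a gauge factor $c^Q$ removes. We have obtained the first main result.

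**Theorem 3.3.** *Let $q\in\mathbb C^*$, $N\ge2$ and $|k|<N$. For any monodromy data there is a constant $c\ne0$ such that $T_{Q,n}=c^QD_{Q,n}$ satisfies (2.2)–(2.4) for all $\theta\in\mathbb C$. The functions $\tau_j$ defined by (2.1) are entire in $\log t$ and solve the $q$-Toda equations (1.2).*

## 4. Linear system and parametrices

From now on, $T:\mathbb Z^2\to\mathbb C^*$ is an arbitrary solution of (2.2), (2.3). We attach to it the $2\times2$ system (4.4), and construct solutions of this system near the two ends.

### 4.1. Linear problem

Consider the following equations for $P_{Q,n}$:
$$\begin{aligned}T_{Q-1,n}P_{Q,n-1}&=T_{Q,n}P_{Q-1,n-1}+z\,T_{Q,n-1}P_{Q-1,n},\\T_{Q-1,n}P_{Q,n}&=T_{Q,n+1}P_{Q-1,n-1}+z\,T_{Q,n}P_{Q-1,n}.\end{aligned}\tag{4.1}$$
Place $P_{Q,n}$ on the unit square with lower left corner $(Q,n)$. Then (4.1) relates the four squares around a vertex. By (2.2), the values on two adjacent squares determine those on any other adjacent pair at this vertex, through a matrix in $GL_2(\mathbb C[z^{\pm1}])$.

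At the four corners of the square $(0,0)$, equations (4.1) and (2.2) give
$$\begin{aligned}T_{0,1}P_{1,0}&=T_{1,1}P_{0,0}+zT_{1,0}P_{0,1},&T_{0,1}P_{0,0}&=T_{0,0}P_{0,1}+T_{1,1}P_{-1,0},\\T_{0,0}P_{0,0}&=T_{0,1}P_{0,-1}+zT_{1,0}P_{-1,0},\qquad&T_{0,0}P_{1,0}&=T_{1,1}P_{0,-1}+zT_{1,0}P_{0,0}.\end{aligned}$$
The last relation follows from the other three. So transport around this square is trivial, and the same holds for every square. Consequently the row vector $\psi=(P_{0,0},P_{0,1})$ can be chosen freely, and every $P_{Q,n}$ is a $\mathbb C[z^{\pm1}]$-linear combination of its entries. We identify a solution $P$ with its vector $\psi$.

### 4.2. Formal solutions

**Lemma 4.1.** *The system (4.1) has solutions $P^{+,1},P^{+,2}$ over $\mathbb C((z^{-1}))$ and $P^{-,1},P^{-,2}$ over $\mathbb C((z))$ with leading terms*
$$\begin{aligned}p^{+,1}_{Q,n}&=(-z)^{-n}\,T_{Q+1,n+1},&p^{+,2}_{Q,n}&=z^Q\,T_{Q,n},\\p^{-,1}_{Q,n}&=z^Q(-z)^{-n}\,T_{Q+1,n},\qquad&p^{-,2}_{Q,n}&=T_{Q,n+1}.\end{aligned}\tag{4.2}$$

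*Proof.* Fix $n$, and put $\rho_Q=P_{Q,n-1}/P_{Q,n}$ and $\rho'_Q=1/\rho_Q$. Equations (4.1) give
$$\rho_Q=\frac{T_{Q,n}\,\rho_{Q-1}+zT_{Q,n-1}}{T_{Q,n+1}\,\rho_{Q-1}+zT_{Q,n}},\qquad\rho'_{Q-1}=\frac{T_{Q,n}\,\rho'_Q-T_{Q,n+1}}{z\,(T_{Q,n}-T_{Q,n-1}\,\rho'_Q)}.$$
The first map is a strict contraction of $\mathbb C[[z^{-1}]]$, and the second is a strict contraction of $z^{-1}\mathbb C[[z^{-1}]]$. Each recursion therefore has a unique solution in its space, indexed by $Q\in\mathbb Z$. Substituting these into (4.1) and using (2.2), we get the leading terms $p^{+,2}$ and $p^{+,1}$ in the rows $n-1$ and $n$.

The multiples of $P^{+,1}$ are exactly the solutions whose degree in $z$ stays bounded as $Q\to+\infty$. The multiples of $P^{+,2}$ are exactly those whose degree tends to $-\infty$ as $Q\to-\infty$. These properties do not depend on $n$, because the matrices relating neighbouring pairs of rows have degrees bounded uniformly in $Q$. So the leading terms are as stated in all rows.

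The solutions at $z=0$ follow from the symmetry $T_{Q,n}\mapsto T_{Q,-n}$, $P_{Q,n}(z)\mapsto z^QP_{Q,-n-1}(1/z)$. ∎

Now let $P$ depend on $x$, and impose
$$P_{Q+N,n+k}(x+ib)=z^m\lambda^n\mu^Qq^{Q(n+1)}P_{Q,n}(x).\tag{4.3}$$
By (2.3), both sides solve the system (4.1) with $T_{Q+N,n+k}$ in place of $T_{Q,n}$ and $qz$ in place of $z$. It thus suffices to impose (4.3) at $(0,0)$ and $(0,1)$, where it takes the form
$$\psi(x+ib)=\psi(x)L(z),\qquad L\in GL_2(\mathbb C[z^{\pm1}]).\tag{4.4}$$

The characterization in the proof of Lemma 4.1 shows that each formal solution spans an invariant line:
$$\psi^{\pm,j}(z)L(z)=\ell^\pm_j(z)\,\psi^{\pm,j}(qz).$$
By (4.2) and (4.3), the leading term of $\ell_j^\pm$ has degree $s_j^\pm$, where
$$s_1^+=N,\qquad s_2^+=-k,\qquad s_1^-=0,\qquad s_2^-=m.$$
In particular, $\det L$ is a constant multiple of $z^m$.

Fix Gaussians $e_j^\pm$ of index $s_j^\pm$ such that $e_j^\pm(x+ib)/e_j^\pm(x)$ is the leading term of $\ell_j^\pm$. Each may be multiplied by an integer power of $Z$. We omit the sign $\pm$ in statements that hold at both ends. Since $|k|<N$, we have two facts:

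* $Z^{s_2-s_1}=O(\varepsilon)$;
* $e_2/e_1$ decays on high horizontal lines and $e_1/e_2$ decays on low ones, at rates that tend to infinity with $|\operatorname{Im}x|$.

### 4.3. Parametrices

An *$H$-parametrix* at an end is a pair of holomorphic solutions $\varphi_1,\varphi_2$ of (4.4) on a half-strip $|\operatorname{Im}x|\le H$ at that end, such that
$$(\varphi_j)_{Q,n}=e_j\,p^j_{Q,n}\,(1+o(1))\qquad\text{for }|Q|,|n|\le H.$$
We write $\varphi$ for the $2\times2$ matrix with rows $\varphi_j$, and we always take $H$ large.

**Lemma 4.2.** *An $H$-parametrix exists at each end for every $H$.*

*Proof.* We treat the end $+\infty$; the other is symmetric. Truncate the formal series at a high order. Let $Y(z)$ be the matrix whose rows are the truncated $\psi^{+,j}$, and let $\tilde\ell_j$ be the truncated $\ell_j$.

Each $\tilde\ell_j$ is its leading term times factors $1+a/z$. By (2.5), multiplying $e_j$ by suitable factors $\Phi_b(c-x)$ gives $\tilde e_j=e_j(1+o(1))$ with $\tilde e_j(x+ib)=\tilde\ell_j\tilde e_j(x)$. The substitution $\varphi=\Psi\operatorname{diag}(\tilde e_1,\tilde e_2)\,Y$ turns (4.4) into
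$$\Psi(x+ib)=\Psi(x)J(x).\tag{4.5}$$
Fix a large $\delta\notin2\pi\operatorname{Re}(b^{-1})\mathbb Z$. If the truncation order is high enough, then $J-I=O(e^{-(\delta+1)\operatorname{Re}x})$ for $|\operatorname{Im}x|\le H+1+\operatorname{Re}b$.

Let $\mathcal H$ be the space of functions $\eta$ such that $e^{\delta x}\eta$ lies in the Hardy space $H^2$ of the strip $0<\operatorname{Im}x<\operatorname{Re}b$. By the Paley–Wiener theorem, these are the functions
$$\eta=e^{-\delta x}\int\hat\eta(\xi)e^{i\xi x}d\xi,\qquad(1+e^{-\xi\operatorname{Re}b})\,\hat\eta\in L^2.$$
The operator $\eta\mapsto\eta(x+ib)-\eta(x)$ multiplies $\hat\eta$ by $e^{-b(\xi+i\delta)}-1$. By the choice of $\delta$ this factor has no real zeros, so its modulus is comparable to $1+e^{-\xi\operatorname{Re}b}$. The operator is therefore an isomorphism $\mathcal H\to e^{-\delta x}L^2(\mathbb R)$.

For large $x_0$, the contraction principle now solves
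$$\eta(x+ib)-\eta(x)=\mathbf 1_{x>x_0}\,(I+\eta(x))(J(x)-I),\qquad x\in\mathbb R.$$
Then $\Psi=I+\eta$ satisfies (4.5) for $x>x_0$ in the sense of $L^2$ boundary values. By Morera's theorem, (4.5) continues $\Psi$ holomorphically to a half-strip $|\operatorname{Im}x|<H+1$. There $e^{\delta x}(\Psi-I)$ is square integrable, and the mean value property gives $\Psi-I=O(e^{-\delta\operatorname{Re}x})$ for $|\operatorname{Im}x|\le H$. When $\delta$ and the truncation order are large, all errors are negligible in each of the finitely many components $(\varphi_j)_{Q,n}$. ∎

**Lemma 4.3.** *Two $H$-parametrices at the same end are related by $\varphi'=g(Z)\varphi$, where $g$ is holomorphic and equal to $I$ at that end. The off-diagonal entries of $g$ are $O(\varepsilon^{R(H)})$, where $R(H)\to\infty$ as $H\to\infty$.*

*Proof.* By (4.2), both matrices have the form $\mathbf e\,(Y_0+o(1))$ with the same invertible constant matrix $Y_0$. Here $\mathbf e=\operatorname{diag}(e_1,e_2)$ at $+\infty$, and $\mathbf e=\operatorname{diag}(e_1/z,e_2)$ at $-\infty$. Hence $g=\mathbf e\,(I+o(1))\,\mathbf e^{-1}$.

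The matrix $g$ is $ib$-periodic and grows at most exponentially, so it is meromorphic in $Z$ at the end. The orders of its entries can therefore be read on any horizontal line. For the off-diagonal entries, use the lines $\operatorname{Im}x=\pm H$. ∎

## 5. Monodromy and reconstruction of the tau function

In this section we show that $\sigma$ acts on the entire solutions of (4.4) by a matrix of the form (2.6), and we recover $T$ from the corresponding integral equation. This proves the second main result.

**Theorem 5.1.** *Let $q\in\mathbb C^*$, $N\ge2$ and $|k|<N$. Let $T:\mathbb Z^2\to\mathbb C^*$ be any solution of (2.2), (2.3). Then there are monodromy data, a value of $\theta$, an integer $Q_0$ and constants $c_i\neq0$ such that*
$$T_{Q+Q_0,n}=c_0\,c_1^Q\,c_2^n\,c_3^{Qn}\,D_{Q,n}\qquad\text{for all }Q,n\in\mathbb Z.$$

### 5.1. Global solutions

Holomorphic solutions of (4.4) are the sections of a rank two vector bundle on $\mathbb C/ib\mathbb Z=\mathbb C^*_Z$. Extend this bundle to $\mathbb{CP}^1$ by using a parametrix as a frame at each end.

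Let $e_0$ be a Gaussian with $e_0(x+ib)=\det L\cdot e_0(x)$. At each end, $\det\varphi/e_0$ is meromorphic in $Z$. Multiplying $e_1^\pm$ by powers of $Z$, we arrange that
$$\det\varphi\asymp Z^{-1}e_0\ \text{ at }+\infty,\qquad\det\varphi\asymp e_0\ \text{ at }-\infty.$$
The bundle then has degree $-1$. By the Birkhoff–Grothendieck theorem it is $\mathcal O(a)\oplus\mathcal O(-1-a)$ with $a\ge0$.

Let $\psi,\tilde\psi$ be rational sections generating the two summands over $\mathbb C^*$, with $\psi$ holomorphic on all of $\mathbb{CP}^1$. They form a $\mathbb C[Z^{\pm1}]$-basis of the entire solutions of at most exponential growth, and $\det(\psi,\tilde\psi)$ is a Gaussian of index $m$. The shift $\sigma$ preserves these solutions and fixes $z$. So the corresponding solutions $P,\tilde P$ of (4.1) satisfy
$$\sigma P=\mathcal AP+\mathcal B\tilde P,\qquad\sigma\tilde P=\mathcal CP+\mathcal D\tilde P,\qquad\Delta:=\mathcal A\mathcal D-\mathcal B\mathcal C=c_*Z^m.\tag{5.1}$$
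Here $c_*\ne0$, and $\mathcal A,\mathcal B,\mathcal C,\mathcal D$ are Laurent polynomials in $Z$ that do not depend on $(Q,n)$.

Near an end, write $\psi=\xi_1(Z)\varphi_1+\xi_2(Z)\varphi_2$ in terms of any $H$-parametrix. The pair $(e_j/\sigma e_j)\,\sigma\varphi_j$ is again a parametrix, on a slightly narrower strip. Lemma 4.3 therefore gives
$$\frac{\det(\psi,\sigma\psi)}{Z^{s_1}\det\varphi}=O(\xi_1\xi_2)+O(\varepsilon^R)\big(|\xi_1|^2+|\xi_2|^2\big),\tag{5.2}$$
where $R\to\infty$ as $H\to\infty$. For the frames defining the bundle, the $\xi_j$ are bounded. Hence $\det(\psi,\sigma\psi)/e_0$ is $O(Z^{N-1})$ at $+\infty$ and $O(1)$ at $-\infty$. This function is $\mathcal B$ times a monomial, so $\mathcal B$ is a monomial times a polynomial of degree less than $N$.

**Lemma 5.2.** *$\mathcal B$ is not identically zero.*

*Proof.* If $\mathcal B=0$, then $\mathcal A$ is a monomial. Dividing $P$ by a suitable Gaussian makes it $\sigma$-invariant. We obtain a nonzero solution of (4.1) in Laurent polynomials of $z$, spanning a line invariant under (4.4).

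Since $s_1\ne s_2$, the only invariant lines over $\mathbb C((z^{-1}))$ or $\mathbb C((z))$ are those of Lemma 4.1. So all these Laurent polynomials are nonzero. Up to additive constants, their top degree is $-n$ or $Q$, and their bottom degree is $Q-n$ or $0$. In each of the four cases, the top degree minus the bottom degree is a nonconstant affine function on $\mathbb Z^2$. It is negative somewhere, which is impossible. ∎

By Lemma 4.3, the order of $\max(|\xi_1|,|\xi_2|)$ at an end does not depend on the parametrix. The left side of (5.2) is nonzero, and its order does not depend on the parametrix either. For large $H$, (5.2) thus forces both $\xi_j$ to be nonzero, with orders bounded independently of $H$. By Lemma 4.3 again, their leading terms are the same for all large $H$.

We absorb these leading terms into the $e_j$. Then, for every $(Q,n)$ and in every horizontal strip,
$$P_{Q,n}=e_1\,p^1_{Q,n}\,(1+o(1))+e_2\,p^2_{Q,n}\,(1+o(1)).\tag{5.3}$$

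### 5.2. Normal form of the monodromy

Multiply $\tilde\psi$ by a power of $Z$ so that $\mathcal B$ is a polynomial with $\mathcal B(0)\ne0$ and $\deg\mathcal B<N$. Adding a multiple of $\psi$ to $\tilde\psi$ changes $\mathcal D$ by an arbitrary multiple of $\mathcal B$. So we may assume that $\mathcal D\in\operatorname{span}(Z,\dots,Z^{N-1})$. Then $\mathcal D=O(\varepsilon Z^{s_1})$ at both ends.

Write $\underline f=\sigma^{-1}f$. From (5.1),
$$\tilde P=\frac{\underline{\mathcal D}\,P-\underline\Delta\,\underline P}{\underline{\mathcal B}},\qquad\frac{\sigma P}{\mathcal B}+\frac{\underline\Delta\,\underline P}{\underline{\mathcal B}}=\Big(\frac{\mathcal A}{\mathcal B}+\frac{\underline{\mathcal D}}{\underline{\mathcal B}}\Big)P.\tag{5.4}$$
Insert (5.3) into the second equation, first on a high line, where the $e_1$ term dominates, and then on a low line, where the $e_2$ term dominates. This gives
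$$\mathcal A\sim\frac{\sigma e_1}{e_1},\qquad\frac{\underline\Delta\,\underline{e_2}}{\underline{\mathcal B}}\sim\frac{\mathcal A\,e_2}{\mathcal B}.\tag{5.5}$$
These are relations between leading monomials in $Z$, so they hold in every strip.

The first relation shows that $\mathcal A$ is a polynomial of degree $N$ with $\mathcal A(0)\ne0$. We no longer need (4.4), so we may multiply $P,\tilde P$ and the $e_j$ by a common factor $e^{cx}$ to make $\mathcal A(0)=1$. The roots of $\mathcal A$ determine the $\gamma_j$ modulo $ib$, and we choose $0\le\operatorname{Im}\gamma_j<\operatorname{Re}b$.

Now $(\mathcal A,\mathcal B,\mathcal C/c_*,\mathcal D/c_*)$ satisfies Definition 2.1, except for the normalization $\sum\gamma_j=0$. Sections 3.1–3.3 do not use this normalization. It can be restored at the end by translating $x$, which shifts $\theta$, rescales the polynomials, and changes $D_{Q,n}$ by a gauge transformation.

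Choose $\theta$ so that $\sigma G=\Delta G$, and put
$$f=P/E,\qquad\tilde f=\tilde PE/G.$$
Then (5.1) becomes
$$\sigma f-f=V_+\tilde f,\qquad\sigma\tilde f-\tilde f=V_-\,\sigma f.\tag{5.6}$$
The poles of $f$ lie in $\Sigma_++i/b$, and those of $\tilde f$ lie in $\Sigma_-$.

By (5.5), the functions $e_1/E$ and $-\mathcal Ae_2E/(\mathcal BG)$ are asymptotic to $\sigma$-invariant exponentials. Write these as $a_1z^{r_1}$ and $a_2z^{r_2}$, where $a_j^\pm\ne0$ and $r_j^\pm\in\mathbb Z$. With $X_j=a_jz^{r_j}p^j_{Q,n}$, formulas (5.3)–(5.5) give
$$f_{Q,n}=X_1(1+o(1))+O(V_+X_2),\qquad\tilde f_{Q,n}=X_2(1+o(1))+O(\varepsilon X_1/V_+).\tag{5.7}$$
For the second estimate we used that $\mathcal D$ and $\Delta/\mathcal A$ are both $O(\varepsilon\mathcal A)$.

### 5.3. The integral equation

Consider the matrix
$$\begin{pmatrix}f_{Q-1,n-1}&f_{Q,n-1}\\\tilde f_{Q-1,n-1}&\tilde f_{Q,n-1}\end{pmatrix}.\tag{5.8}$$
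At $+\infty$, divide its rows by $z^{r_1^++1-n}$ and $z^{r_2^++Q}$. At $-\infty$, divide them by $z^{r_1^-+Q-n}$ and $z^{r_2^-}$. Let $\nu_\pm$ be the second exponent minus the first. In the bands (2.10) the error terms of (5.7) then tend to zero, and the rescaled matrix has the limits
$$\begin{aligned}F(+\infty)&=\begin{pmatrix}(-1)^{n-1}a_1^+&0\\0&a_2^+\end{pmatrix}\begin{pmatrix}T_{Q,n}&T_{Q+1,n}\\0&T_{Q,n-1}\end{pmatrix},\\F(-\infty)&=\begin{pmatrix}(-1)^{n-1}a_1^-&0\\0&a_2^-\end{pmatrix}\begin{pmatrix}T_{Q,n-1}&0\\T_{Q-1,n}&T_{Q,n}\end{pmatrix}.\end{aligned}\tag{5.9}$$

The determinant of (5.8) is entire, zero-free, $\sigma$-invariant and of exponential growth, so it is a monomial in $z$. Both limits (5.9) are invertible. Hence the sum of the two exponents is the same at both ends.

Take $Q=Q_0:=r_1^+-r_1^-+1$. The first exponents now agree at the two ends, and therefore so do the second. Thus a single rescaled matrix $F$ has both limits (5.9), and $\det F$ is a nonzero constant. The columns of $F$ solve (5.6) with $V_\pm$ replaced by $z^{\pm\nu}V_\pm$, where $\nu=n+r_2^--r_1^+-1$.

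Choose a $(\nu,\nu)$-admissible pair built from (2.10), and a contour $\Gamma_0$ with $\Gamma_+<\Gamma_0<\Gamma_-+i/b$. Let $(F_1,F_2)^T$ be a column of $F$. We claim that
$$F_1=F_1(+\infty)+i\,\mathsf aF_2,\qquad F_2=F_2(+\infty)+i\,\mathsf d(\sigma F_1).\tag{5.10}$$
Here $\mathsf a,\mathsf d$ are the Cauchy integrals (3.2) with $\nu$ in place of $n$. The first identity holds between $\Gamma_+$ and $\Gamma_++i/b$, and the second between $\Gamma_-$ and $\Gamma_-+i/b$.

Indeed, by the Plemelj formula and (5.6), the function $F_1-i\mathsf aF_2$ takes equal values at corresponding points of the two boundaries of its strip. It has exponential growth, so it is a Laurent polynomial in $z$. It is bounded on $\Gamma_0$, so it is constant, and the constant is its limit at $+\infty$. The second identity is proved in the same way.

**Lemma 5.3.** *$D_{0,\nu}\ne0$.*

*Proof.* Otherwise Lemma 3.2 gives a nonzero bounded solution $v=(v_1,v_2)^T$ of (5.10) with zero constant terms. The Cauchy integrals extend $v_1$ and $v_2$ holomorphically to neighbourhoods of their closed strips, where they satisfy the same difference equations as the columns of $F$. Since $V_-$ has no poles above $\Gamma_-$, the second equation continues $v_2$ up to $\Gamma_++i/b$.

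So $F^{-1}v$ is holomorphic between $\Gamma_+$ and $\Gamma_++i/b$, is $\sigma$-invariant, and has exponential growth. On $\Gamma_0$ it is bounded and tends to zero at $+\infty$. Hence it vanishes, a contradiction. ∎

We can now solve (5.10):
$$F_2=(1+\mathsf{da})^{-1}\big(F_2(+\infty)+iF_1(+\infty)\,\mathsf d1\big)\quad\text{on }\Gamma_+.$$
Letting $\operatorname{Re}x\to-\infty$ along $\Gamma_0$ gives $F_1(-\infty)=F_1(+\infty)+i\int F_2\,d\alpha_\nu$. By (3.3), this reads
$$D_{0,\nu}\,F_1(-\infty)=D_{0,\nu-1}\,F_1(+\infty)+iD_{1,\nu}\,F_2(+\infty).$$
Applying this to the two columns of (5.9), we find for every $n$
$$\frac{D_{0,\nu-1}}{D_{0,\nu}}=\frac{a_1^-}{a_1^+}\,\frac{T_{Q_0,n-1}}{T_{Q_0,n}},\qquad\frac{D_{1,\nu}}{D_{0,\nu}}=i(-1)^{n-1}\frac{a_1^-}{a_2^+}\,\frac{T_{Q_0+1,n}}{T_{Q_0,n}}.$$

Absorb the constant $\nu-n$ into $\theta$. Then $D_{Q,n}$ agrees with a gauge transform of $T_{Q+Q_0,n}$ for $Q=0,1$ and all $n$. Both arrays solve (2.2), and $T$ has no zeros. Induction on $Q$ in both directions shows that they agree everywhere. This proves Theorem 5.1. ∎

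### 5.4. The $q$-Painlevé case

For $N=2$ we may take $\gamma_{1,2}=\pm\gamma$, $\mathcal B=1+sZ$ and $\mathcal D=dZ$. The weights become
$$V_+=(1+sZ)\,\mathsf w,\qquad V_-=\frac{d\,Z^{1-m}\mathcal A(Z)-1}{(1+sZ)\,\mathsf w},\qquad\mathsf w=e^{-i\pi mx^2+2\pi\theta x}\prod_{\epsilon,\epsilon'=\pm1}\Phi_b\Big(x+\epsilon\gamma+\frac{i\epsilon'}{2b}\Big).$$
If $s\ne0$, the constant $d$ is fixed by requiring the numerator of $V_-$ to vanish at $Z=-1/s$. If $s=0$, it is free. The value $m=2$ gives $A_7^{(1)'}$, and $m=1,3$ give $A_7^{(1)}$.

Let $\mathsf g(q^nt)$, $n\in\mathbb Z$, be any solution of (1.1) with values in $\mathbb C^*\setminus\{\pm i\}$. It comes from a solution of (1.2) without zeros. By Theorem 5.1, either $\mathsf g$ or its Bäcklund transform $\sqrt t/\mathsf g$ satisfies
$$1+\mathsf g(q^nt)^2=\frac{D_{0,n+1}\,D_{0,n-1}}{D_{0,n}^2}\qquad(n\in\mathbb Z),$$
where $D_{0,n}=\det(1+\mathsf{da})$ is built from these weights with $m=2$. This holds for all $q,t\in\mathbb C^*$.

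## 6. Discussion

### 6.1. Relation to Nekrasov functions

For $|q|<1$, Theorem 5.1 applies to the tau functions of [Gav25] on every orbit where they have no zeros. Their Nekrasov expansions therefore agree with a series (3.1) on that orbit, up to a gauge transformation and a shift of $Q$. We have not computed the map between the two sets of parameters, nor the asymptotics of (3.1) as $t\to0$ or $t\to\infty$.

### 6.2. The levels $k=\pm N$

At these levels one of the Gaussian indices of $V_+$ vanishes, so changing the height of a contour no longer produces decay at that end. Our theorems do not cover this case. For $N=2$, [Gav25, Section 6] relates it to $k=0$.

### 6.3. Solutions with zeros

Theorem 3.3 allows the tau functions to vanish, but Theorem 5.1 is proved only for solutions that never do. A converse for solutions with zeros would also have to include the reducible systems excluded in Lemma 5.2.
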